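\documentclass[a4paper,11pt]{article}
\usepackage[margin=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PPP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}[1]{\mathbb I\{#1\}}
\newcommand{\one}{\mathbf 1}
\newcommand{\MSR}[1]{\mathrm{MSR}_{\mathrm{#1}}}

\title{Decision Epochs Revisited: A Short Proof of the Stability\\ of Scheduling with Randomly Varying Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When parallel queues connect to a server and disconnect from it at random, the loads that the server can sustain depend on when it may switch queues. Soprano-Loto, Ayesta, Jonckheere and Verloop determined these loads for unconstrained decisions, for non-preemptive service, and for decisions taken among the connected queues at the rings of a Poisson clock. Using a test for fluid limits, they showed that Serve the Longest Connected queue (SLC) is maximum stable in each case. We give a short, self-contained proof of their theorem that works directly with the generator. Sufficiency follows from a quadratic Lyapunov function with correction terms of linear growth. Necessity, including on the boundary of the regions, follows from stationary balance equations.
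\end{abstract}

\section{Introduction}

A scheduler in a wireless network or a data center can seldom revise its choice at will. It may have to finish the current task, or wait for the next measurement of the system. If connectivity varies in the meantime, the server can be stuck at a queue that it cannot serve.

Soprano-Loto, Ayesta, Jonckheere and Verloop \cite{SAJV} quantified the resulting loss of capacity. They compared decisions at arbitrary times (Setting~I), non-preemptive decisions (Setting~II) and decisions at the rings of an exponential clock (Setting~III). Their main theorem gives a maximum stability region for each setting and shows that SLC attains it. The proof introduces a test for fluid limits, justifies the test by induction on the number of longest queues, and verifies it through ergodic theorems for the environments observed during service.

In this paper, we prove the same theorem with a one-step drift computation. As pointed out in \cite{SAJV}, the usual quadratic function does not apply directly. Indeed, its drift is positive whenever the server waits at a disconnected queue. We repair this with two corrections of linear growth. The first pays for the wait. The second replaces the length of the queue in service by an average that depends only on the queue lengths. Once the queue lengths are cut into level sets, the corrected drift is a sum of the very differences that appear in the stability conditions.

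In summary, our contributions are:
\begin{itemize}
\item We prove that SLC is stable in the three settings with one Lyapunov argument, which uses no scaling limit and no induction. It also shows that the stationary queue lengths have finite mean.
\item We prove necessity in the three settings with one balance argument. It covers the case of equality in the conditions, whereas the argument in \cite[Appendix~A]{SAJV} assumes a strict violation.
\end{itemize}

Section~\ref{sec:rel} credits earlier work, Section~\ref{sec:model} defines the model, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:test} reduces the stability of SLC to a drift inequality, which Section~\ref{sec:proof} verifies. Necessity is proved in Appendix~\ref{app:nec}.

\section{Related work}\label{sec:rel}

Tassiulas and Ephremides \cite{TE} introduced SLC and proved its maximum stability in the slotted version of Setting~I, using a quadratic Lyapunov function. For continuous time, see Bambos and Michailidis \cite{BM}. Kar, Luo and Sarkar \cite{KLS} showed, in a related slotted model, that infrequent channel measurements reduce the attainable throughput. The results for Settings~II and~III, and the interpretation of the constants in them, are due to \cite{SAJV}, which is the work closest to ours.

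The tools we use are also known. Perturbed Lyapunov functions were applied to scheduling over time-varying channels by Buche and Kushner \cite{BK}. For a Markovian environment the perturbation solves a Poisson equation; see Hurtado-Lange and Grosof \cite{HG} for a recent use of this equation in queueing. Adding a term for the gap between the current schedule and the best one, as we do in Setting~II, goes back to Tassiulas \cite{Tas}. Our sum over level sets is the Lov\'asz extension of a set function \cite{Lov}, and the passage from negative drift to stability is the Foster--Lyapunov argument \cite{MT}. What we add is the choice of corrections that makes these tools work under constrained decision epochs.

\section{Model description}\label{sec:model}

\subsection{Multi-class scheduling in a random environment}

One server is shared by the queues $i\in[K]=\{1,\dots,K\}$. Queue $i$ receives tasks at rate $\lambda_i$. Its environment jumps from $0$ (disconnected) to $1$ (connected) at rate $\lambda_i'$, and back at rate $\mu_i'$. While queue $i$ is connected, non-empty and assigned the server, its tasks depart at rate $\mu_i$. All rates are positive, and all clocks are exponential and independent. We write
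\[
\rho_i=\frac{\lambda_i}{\mu_i},\qquad
\pi_i(1)=1-\pi_i(0)=\frac{\lambda_i'}{\lambda_i'+\mu_i'},\qquad
\pi_L^0=\prod_{i\in L}\pi_i(0).
\]
The vector of environments has invariant distribution $\pi=\bigotimes_i\pi_i$, and $\one=(1,\dots,1)$ is its fully connected state.

A state of the system is $x=(q,e,c)\in\mathbb N_0^K\times\{0,1\}^K\times([K]\cup\{\emptyset\})$. It lists the queue lengths, the environments and the queue assigned the server, with $c=\emptyset$ if there is none. The process is $X(t)=(Q(t),E(t),C(t))$. We put $\|q\|=\max_i|q_i|$. Terms such as $q_c$ and $q_ce_c/\xi_c$ are read as $0$ when $c=\emptyset$.

\subsection{Decision epochs}

The coordinate $c$ changes only at decision epochs, which are as follows.
\begin{description}
\item[Setting I.] The server can be reassigned at any time, so a decision follows every jump of $(Q,E)$.
\item[Setting II.] Choosing a non-empty queue puts one of its tasks into service, and the server remains there until that task departs. A decision follows each departure, and each jump of $(Q,E)$ while no task is in service.
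\item[Setting III.] Decisions are taken when an independent Poisson clock of rate $\gamma>0$ rings.
\end{description}
We record as $c=\emptyset$ the choice of a disconnected queue in Setting~I, and the choice of an empty queue in Setting~II. These conventions have no effect on $(Q,E)$. In Setting~I, and in Setting~II when $c=\emptyset$, the value of $c$ is by definition a decision that the policy can take at $(q,e)$. States incompatible with these rules are discarded.

\subsection{Scheduling policies and maximum stability regions}

A policy draws each decision from a distribution $a(\cdot\mid q,e)$ on $[K]\cup\{\emptyset\}$, where $(q,e)$ is the current value of $(Q,E)$. Deterministic policies are a special case. A \emph{$\PPP$-policy} never chooses a disconnected queue, and chooses a connected non-empty queue if there is one. SLC is the $\PPP$-policy that chooses a longest connected queue, with any rule for ties. The queue it chooses therefore has length
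\[
m(q,e)=\max_i q_ie_i .
\]

As in \cite{SAJV}, a policy is \emph{stable} if $X$ has a unique invariant distribution. The region $\MSR{J}$ consists of the parameters $(\lambda,\mu,\lambda',\mu')$ for which some policy is stable in Setting~J. The region $\MSR{J}^{\PPP}$ is defined in the same way with $\PPP$-policies.

\section{Main stability results}\label{sec:main}

\begin{theorem}[{\cite[Theorem 4.1]{SAJV}}]\label{thm:main}
Let $\theta_i(\gamma)=(\gamma+\lambda_i')/(\gamma+\lambda_i'+\mu_i')$.
\begin{enumerate}
\item The regions $\MSR{I}$ and $\MSR{I}^{\PPP}$ are both given by
\[
\sum_{i\in L}\rho_i<1-\pi_L^0\quad\text{for all non-empty }L\subseteq[K].
\]
\item The regions $\MSR{II}$ and $\MSR{II}^{\PPP}$ are both given by
\[
\sum_{i=1}^K\frac{\rho_i}{\pi_i(1)}<1 .
\]
\item The region $\MSR{III}^{\PPP}(\gamma)$ is given by
\[
\sum_{i\in L}\frac{\rho_i}{\theta_i(\gamma)}<1-\pi_L^0\quad\text{for all non-empty }L\subseteq[K].
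\]
\end{enumerate}
In each setting, SLC is stable throughout the stated region.
\end{theorem}

We treat the three settings together by means of the following constants.
\[
\begin{array}{c|ccc}
 & \text{Setting I} & \text{Setting II} & \text{Setting III}\\ \hline
\kappa_i & 0 & 1/\lambda_i' & 1/(\lambda_i'+\gamma)\\
\xi_i & 1 & \pi_i(1) & \theta_i(\gamma)\\
b(L) & 1-\pi_L^0 & 1 & 1-\pi_L^0
\end{array}
\]
Intuitively, $\kappa_i$ is the mean time the server is stuck after queue $i$ disconnects, $\xi_i$ is the connected fraction of the time it spends at queue $i$, and $b(L)$ is the largest share of time it can give to $L$. In each column,
\begin{equation}\label{eq:xi}
1/\xi_i=1+\mu_i'\kappa_i .
\end{equation}
With $r_i=\rho_i/\xi_i$, each condition in Theorem~\ref{thm:main} is equivalent to
\begin{equation}\label{eq:cond}
\delta:=\min_{\emptyset\ne L\subseteq[K]}\Big(b(L)-\sum_{i\in L}r_i\Big)>0 .
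\end{equation}
Since SLC is a $\PPP$-policy, the theorem follows from two statements.
\begin{itemize}
\item \emph{Sufficiency.} If \eqref{eq:cond} holds, then SLC is stable.
\item \emph{Necessity.} If some policy, assumed to be in $\PPP$ in Setting~III, has an invariant distribution, then \eqref{eq:cond} holds.
\end{itemize}

\section{A drift test and stability}\label{sec:test}

Let $R(x,x')$ be the jump rates of $X$, where $x'=(q',e',c')$, and let
\[
G\varphi(x)=\sum_{x'}R(x,x')\,[\varphi(x')-\varphi(x)]
\]
be the generator. The total jump rate is bounded by a constant $\Lambda$. We write $O(1)$ for a term bounded uniformly in $x$. Every jump has $\|q'-q\|\le1$. Hence, if $\varphi(q,e,c)$ is Lipschitz in $q$ for each $(e,c)$, we may freeze $q$ in its drift:
\begin{equation}\label{eq:freeze}
G\varphi(x)=\sum_{x'}R(x,x')\,[\varphi(q,e',c')-\varphi(q,e,c)]+O(1).
\end{equation}

The factors $\xi_i$ come from the next lemma, which serves in both directions of the proof. Let $z_i(x)=\ind{c=i,\ e_i=0}$ indicate that the server is stuck at queue $i$.

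\begin{lemma}\label{lem:stuck}
For any policy in Settings~I and~II, and any $\PPP$-policy in Setting~III,
\[
\kappa_i\,Gz_i(x)\ \ge\ \ind{c=i}\Big(\frac{e_i}{\xi_i}-1\Big).
\]
For $\PPP$-policies, equality holds in all three settings.
\end{lemma}

\begin{proof}
In Setting~I both sides vanish, so consider Settings~II and~III. If $z_i=1$, then $z_i$ drops to $0$ exactly when queue $i$ connects or, in Setting~III, when the clock rings. This happens at rate $1/\kappa_i$, so both sides equal $-1$.

If $z_i=0$, then $z_i$ can jump to $1$ in two ways. The first is that queue $i$ disconnects while $c=i$. By \eqref{eq:xi}, this contributes exactly the right-hand side. The second is that a decision selects queue $i$ while it is disconnected. This contributes a non-negative amount, which is zero for $\PPP$-policies.
\end{proof}

Define the level sets $L_n=\{i:q_i\ge n\}$ and the function
\[
F(q)=\sum_{n=1}^{\|q\|}b(L_n).
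\]
Queue $i$ belongs to exactly $q_i$ of these sets, so
\begin{equation}\label{eq:levels}
\sum_i r_iq_i-F(q)=\sum_{n=1}^{\|q\|}\Big(\sum_{i\in L_n}r_i-b(L_n)\Big)\le-\delta\|q\| .
\end{equation}
The hypothesis \eqref{eq:test} below expresses that the queue assigned the server has length at least $F(q)$ on average.

\begin{proposition}[Drift test]\label{prop:test}
Assume \eqref{eq:cond}. Suppose that, under SLC, some function $h$ bounded in absolute value by a multiple of $\|q\|$ satisfies
\begin{equation}\label{eq:test}
Gh(x)\le q_c-F(q)+O(1).
\end{equation}
Then SLC is stable, and the stationary queue lengths have finite mean.
\end{proposition}

\begin{proof}
Take
\[
V(x)=\sum_i\frac{q_i^2}{2\mu_i\xi_i}+\sum_i\kappa_iq_iz_i(x)+h(x).
\]
Expanding the squares gives
\[
G\Big(\sum_i\frac{q_i^2}{2\mu_i\xi_i}\Big)=\sum_ir_iq_i-\frac{q_ce_c}{\xi_c}+O(1),
\]
which also holds when $q_c=0$. By \eqref{eq:freeze} and Lemma~\ref{lem:stuck},
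\[
G\Big(\sum_i\kappa_iq_iz_i\Big)=\sum_iq_i\kappa_i\,Gz_i+O(1)=\frac{q_ce_c}{\xi_c}-q_c+O(1).
\]
When we add these two identities to \eqref{eq:test}, all terms involving $c$ cancel. By \eqref{eq:levels}, there is a constant $B$ such that
\begin{equation}\label{eq:drift}
GV(x)\le-\delta\|q\|+B\qquad\text{for all }x.
\end{equation}

The rest is the usual Foster--Lyapunov argument. The function $V$ is bounded below and grows quadratically, and the number of jumps up to time $t$ is dominated by a Poisson variable. Dynkin's formula therefore applies and gives
\begin{equation}\label{eq:avg}
\limsup_{t\to\infty}\frac1t\int_0^t\EE_x\|Q(s)\|\,ds\le\frac B\delta .
\end{equation}
For a continuous-time chain on a countable space, the limits $\nu_x(x')=\lim_{t\to\infty}\PP_x(X(t)=x')$ exist, and they vanish unless $x'$ is positive recurrent. By \eqref{eq:avg}, the time averages of the laws of $X(t)$ are tight. Hence $\nu_x$ is a probability distribution, and by Fatou's lemma it gives $\|q\|$ a mean of at most $B/\delta$.

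Finally, the state $(0,0,\emptyset)$ is accessible from every state. To reach it, let all queues connect, let the tasks depart one at a time, and let all queues disconnect. In Setting~III, insert a ring of the clock before each departure and at the end. Thus there is exactly one recurrent class. It is positive recurrent, it is entered almost surely, and $\nu_x$ is the unique invariant distribution.
\end{proof}

\section{Proof of the maximum stability region, Theorem~\ref{thm:main}}\label{sec:proof}

To prove sufficiency, it remains to construct $h$ in each setting. Throughout this section the policy is SLC.

Let $A$ be the generator of the environment, an irreducible chain on the finite set $\{0,1\}^K$. Its kernel consists of the constants, and $\pi(Af)=0$ for all $f$. By counting dimensions, its range is the space of functions with $\pi$-mean zero. We can therefore fix a matrix $H$ such that
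\begin{equation}\label{eq:poisson}
AHf=f-\pi(f)\qquad\text{for all }f:\{0,1\}^K\to\mathbb R .
\end{equation}

\subsection{Drift test verification for Settings I and III}

The number $m(q,e)$ counts the levels $n\ge1$ for which $L_n$ contains a connected queue. Hence
\[
\pi\big(m(q,\cdot)\big)=\sum_{n=1}^{\|q\|}(1-\pi^0_{L_n})=F(q).
\]
Define $g(q,\cdot)=H\,m(q,\cdot)$. Like $m$, the function $g$ is Lipschitz in $q$ and vanishes at $q=0$. By \eqref{eq:freeze} and \eqref{eq:poisson},
\[
Gg(x)=m(q,e)-F(q)+O(1).
\]
In Setting~I we always have $q_c=m(q,e)$, so $h=g$ satisfies \eqref{eq:test}.

In Setting~III, $c$ changes only when the clock rings, and the queue then chosen has length $m(q,e)$. By \eqref{eq:freeze}, the function $x\mapsto q_c$ has drift $\gamma\,(m(q,e)-q_c)+O(1)$. Hence $h=g-q_c/\gamma$ satisfies \eqref{eq:test}.

\subsection{Drift test verification for Setting II}

Here $F(q)=\|q\|$, so we need $Gh\le-D+O(1)$, where $D(x)=\|q\|-q_c\ge0$. Let $\mu_*=\min_i\mu_i$. The gap $D$ has two properties.
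\begin{enumerate}
\item[(a)] \emph{No jump increases $D$ by more than $1$.} At a departure, $\|q\|$ does not increase. The queue just served is connected, so SLC chooses one at least as long, and $q_c$ decreases by at most $1$. At any other jump, $\|q\|$ increases by at most $1$, and $q_c$ does not decrease because $c$ can change only if it was $\emptyset$.
\item[(b)] \emph{If $e=\one$ and $D>0$, then $D$ jumps to $0$ at rate at least $\mu_*$.} In such a state there is a connected non-empty queue, so a task is in service. It departs at rate $\mu_c$, and SLC then chooses among all the queues.
\end{enumerate}
Let $p=\pi(\one)>0$. By \eqref{eq:poisson}, there is a function $u$ on $\{0,1\}^K$ with
\[
Au(e)=\frac{\ind{e=\one}}{p}-1 .
\]
After adding a constant, we may assume $u\ge1/(p\mu_*)$. Take $h(x)=D(x)u(e)$. Then
\[
Gh(x)=D(x)\,Au(e)+\sum_{x'}R(x,x')\,u(e')\,[D(x')-D(x)].
\]
By (a), the positive terms of the sum total at most $\Lambda\max u$. By (b), when $e=\one$ the negative terms total at most $-\mu_*u(\one)D(x)\le-D(x)/p$. Therefore
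\[
Gh(x)\le D(x)\Big(\frac{\ind{e=\one}}{p}-1\Big)-\frac{\ind{e=\one}}{p}\,D(x)+\Lambda\max u=-D(x)+\Lambda\max u .
\]
This is \eqref{eq:test}, and the proof of sufficiency is complete.\qed

\section{Conclusions}

The quadratic Lyapunov function of \cite{TE} still works under constrained decision epochs, once corrected by terms of linear growth. The choice of epochs enters the drift computation in two places. Lemma~\ref{lem:stuck} produces the effective loads on the left of the stability conditions, and the function $h$ produces the capacities on the right. As in \cite{SAJV}, the result for Setting~III concerns the class $\PPP$ only.

\appendix

\section{Necessity proof of Theorem~\ref{thm:main}}\label{app:nec}

Fix a policy, assumed to be in $\PPP$ in Setting~III, and let $X=(Q,E,C)$ be distributed according to an invariant distribution. Then $E$ has law $\pi$. Since the jump rates are bounded, $\EE[G\varphi(X)]=0$ for every bounded $\varphi$. Fix a non-empty set $L\subseteq[K]$. We will show that
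\begin{equation}\label{eq:chain}
\sum_{i\in L}r_i\ \le\ \PP(C\in L)\ \le\ b(L),
\end{equation}
and that at least one of the two inequalities is strict. This gives \eqref{eq:cond}.

\subsubsection*{The first inequality}

Taking $\varphi=\ind{q_i>n}$ gives $\lambda_i\PP(Q_i=n)=\mu_i\PP(Q_i=n+1,\,C=i,\,E_i=1)$. Summing over $n\ge0$,
\[
\rho_i=\PP(C=i,\,E_i=1,\,Q_i>0).
\]
Taking expectations in Lemma~\ref{lem:stuck} gives $\PP(C=i,\,E_i=1)\le\xi_i\,\PP(C=i)$. Hence
\begin{equation}\label{eq:waste}
\sum_{i\in L}r_i\le\PP(C\in L)-\sum_{i\in L}\frac{\PP(C=i,\,E_i=1,\,Q_i=0)}{\xi_i}.
\end{equation}

\subsubsection*{The second inequality}

In Setting~II there is nothing to prove. For the other settings, let $W$ be the event that some queue of $L$ is connected, so that $\PP(W)=b(L)$. In Setting~I we have $\{C\in L\}\subseteq W$. In Setting~III, the function $\ind{c\in L}$ has drift $\gamma\,(a(L\mid q,e)-\ind{c\in L})$. Therefore
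\begin{equation}\label{eq:ring}
\PP(C\in L)=\EE[a(L\mid Q,E)]\le\PP(W),
\end{equation}
because $a(L\mid Q,E)=0$ outside $W$ for a $\PPP$-policy.

\subsubsection*{Strictness}

The support of an invariant distribution is closed under transitions. Choose a state in the support that minimizes $\sum_{i\in L}q_i$. From there, let all queues connect and, in Setting~III, let the clock then ring. These transitions do not change $q$, so we obtain a minimizing state $x^*=(q,\one,c)$ of positive probability.

If $c\in L$, then $q_c=0$, since otherwise a departure would lower the minimum. By \eqref{eq:waste}, the first inequality in \eqref{eq:chain} is strict.

If $c\notin L$, then the second inequality is strict. In Setting~I, the event $\{X=x^*\}$ lies in $W\setminus\{C\in L\}$. In Setting~II, it shows that $\PP(C\in L)<1$. In Setting~III, $c$ was chosen at $(q,\one)$, so $a(L\mid q,\one)<1$. As $\PP(Q=q,\,E=\one)>0$, the inequality in \eqref{eq:ring} is strict.\qed

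\end{document}
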